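# A short proof of the small boundary property for finite-dimensional Bauer simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr, Kopsacheilis and Petrakos proved that a minimal action of a countably infinite group on a compact metrizable space has the small boundary property if its ergodic measures form a compact set of finite covering dimension. We give a short, self-contained proof, in which a set with small boundary is written down as a finite union of truncated balls. The same construction applies to every action without finite orbits whose set of ergodic measures is σ-compact and countable-dimensional.

## 1. Introduction

Let a countable group $G$ act by homeomorphisms on a compact metrizable space $X$. Let $M_G(X)$ be the simplex of invariant Borel probability measures, with the weak\* topology. Its extreme boundary is the set $E$ of ergodic measures, and $M_G(X)$ is a *Bauer simplex* when $E$ is compact. The action has the *small boundary property* (SBP) if $X$ has a basis of open sets $U$ such that $\mu(\partial U)=0$ for all $\mu\in M_G(X)$.

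**Theorem A** (Kerr–Kopsacheilis–Petrakos [7]). *If the action is minimal and $E$ is compact with finite covering dimension, then the action has the SBP.*

### Previous results

When $E$ is countable the SBP is elementary: for a given measure and centre, all but countably many spheres are null. Ma [10] proved Theorem A for free minimal actions of amenable groups with $\dim E=0$. Elliott and Niu [3] showed that compactness of $E$ alone suffices for free minimal actions of amenable groups with the uniform Rokhlin property, such as free minimal $\mathbb Z^d$-actions. Their theorem neither contains nor is contained in Theorem A.

The only proof of Theorem A in full generality that I know of is the original one, which is modelled on work of Toms, White and Winter [14]. It passes through fourteen auxiliary results. It develops an equivariant version of the Cuntz–Pedersen theory [2] to realize affine functions, and builds castles for each ergodic measure by measurable comparison. It then patches the castles along a coloured cover of $E$ to get two orthogonal functions carrying a definite proportion of the mass. A maximality argument and a criterion adapted from [8] finish the proof.

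### What is new

Section 2 proves Theorem A from two lemmas. The proof needs no Cuntz–Pedersen theory, comparison, castles, colouring or maximality argument. It quotes only textbook facts: the portmanteau, Stone–Weierstrass, Dini and spectral theorems, partitions of unity, and the ergodic decomposition.

The idea is to cover a closed set by balls of uniformly small measure. For any one measure, the radii can be adjusted so that all the spheres are null. The right radii depend on the measure, but an ergodic measure can be read off from its typical points, so we can let the radii depend on the point instead. Switching between radii creates new boundary inside a ball. We make *different balls switch at different thresholds*. Then each measure sees at most $\dim E+1$ balls switching, and we can afford to discard these balls entirely.

The construction also gives the following extension, which to my knowledge is new. Property C is recalled in Section 3, which is not needed for Theorem A.

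**Theorem B.** *If the action has no finite orbits and $E$ is a countable union of compact sets with property C, then the action has the SBP. The hypothesis on $E$ holds in particular if $E$ is σ-compact and is a countable union of finite-dimensional subspaces.*

### Credit for ideas

Lemma 1 is a commutative counterpart of a theorem of Ozawa [13, Theorem 3], and takes the place of the affine realization theorem in [7]. Staggering thresholds is a classical device of dimension theory, due to Kolmogorov and Ostrand [12]; see [11] for a recent use in dynamics. The final limiting argument is standard; compare [8]. The hypotheses of Theorem B have precedents in Lin's work on tracial boundaries [9] and in Gutev and Valov's work on open maps [5]. No result from these papers is used in the proofs.

## 2. Proof of Theorem A

Fix a compatible metric $d$ on $X$ and write $B(x,r)$ for open balls. Functions are real-valued, $\mu(f)=\int f\,d\mu$, and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$.

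Throughout, $K$ is a nonempty compact subset of $E$; for Theorem A we will take $K=E$. Recall that $\dim K\le m$ means that every open cover of $K$ has a finite open refinement in which each point lies in at most $m+1$ members.

For closed $Z\subseteq X$, the set $\{\mu\in K:\mu(Z)<\varepsilon\}$ is open in $K$, by the portmanteau theorem. This has the following consequence.

> $(*)$ If $Z_1\supseteq Z_2\supseteq\cdots$ are closed and $\mu(\bigcap_n Z_n)<\varepsilon$ for all $\mu\in K$, then there is an $n$ such that $\mu(Z_n)<\varepsilon$ for all $\mu\in K$.

Indeed, the open sets $\{\mu\in K:\mu(Z_n)<\varepsilon\}$ increase and cover the compact set $K$.

**Lemma 1.** *For every $p\in C(K)$ and $\delta>0$ there is an $f\in C(X)$ such that $\|f-p(\mu)\|_\mu<\delta$ for all $\mu\in K$.*

*Proof.* Let $\mathcal A$ be the set of $p\in C(K)$ for which some uniformly bounded sequence $(f_n)$ in $C(X)$ satisfies $\sup_{\mu\in K}\|f_n-p(\mu)\|_\mu\to0$. Adding and multiplying such sequences shows that $\mathcal A$ is a unital subalgebra of $C(K)$. It suffices to show that $\mathcal A$ is dense. By Stone–Weierstrass, we need only check that it contains the functions $\mu\mapsto\mu(h)$ for $h\in C(X)$, since these separate points.

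Choose weights $c_g=c_{g^{-1}}>0$ with $\sum_{g\in G}c_g=1$ and $c_e\ge\frac12$, and put
$$Ph=\sum_{g\in G}c_g\,h\circ g .$$
Then $P$ is a contraction of $C(X)$. On $L^2(\mu)$, for $\mu\in K$, it is self-adjoint with $0\le P\le 1$. By the spectral theorem, $P^n$ converges strongly to the orthogonal projection onto the $P$-fixed vectors. The identity
$$\sum_{g\in G}c_g\|\xi\circ g-\xi\|_\mu^2=2\langle \xi-P\xi,\xi\rangle$$
shows that these vectors are $G$-invariant, so by ergodicity they are the constants. Hence the continuous functions
$$\mu\longmapsto\|P^nh-\mu(h)\|_\mu^2=\mu\big((P^nh)^2\big)-\mu(h)^2$$
tend to $0$ pointwise on $K$. They decrease with $n$, because $P$ is a contraction of $L^2(\mu)$. By Dini's theorem the convergence is uniform, so we can take $f_n=P^nh$. ∎

**Lemma 2.** *Suppose that the action has no finite orbits and that $\dim K\le m$. Let $F\subseteq O\subseteq X$ with $F$ nonempty and closed and $O$ open, and let $\varepsilon>0$. Then there is an open set $U$ with $F\subseteq U\subseteq\overline U\subseteq O$ and*
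$$\mu(\partial U)<(2m+3)\varepsilon\qquad\text{for all }\mu\in K.$$

*Proof.* **Step 1: small balls.** Since all orbits are infinite, invariant probability measures have no atoms. By $(*)$, every sufficiently small closed ball around a given point has measure less than $\varepsilon$ for all $\mu\in K$. So we can cover $F$ by balls $B(x_i,r_i)$, $1\le i\le N$, such that the sets $D_i=\{x:d(x,x_i)\le 2r_i\}$ satisfy
$$D_i\subseteq O\quad\text{and}\quad\mu(D_i)<\varepsilon\ \text{ for all }\mu\in K.$$

For $s\in[1,2]$ put
$$S(s)=\bigcup_{i=1}^N\{x:d(x,x_i)=sr_i\}.$$
Distinct concentric spheres are disjoint, so each $\mu$ satisfies $\mu(S(s))=0$ for all but countably many $s$. Thus the open sets $W(s)=\{\mu\in K:\mu(S(s))<\varepsilon\}$ cover $K$.

**Step 2: a partition of unity.** Since $\dim K\le m$, there are a continuous partition of unity $p_1,\dots,p_k$ on $K$ and numbers $s_1,\dots,s_k\in[1,2]$ such that $p_j$ vanishes outside $W(s_j)$ and each of the sets
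$$J_\mu=\{j:p_j(\mu)>0\}\qquad(\mu\in K)$$
has at most $m+1$ elements.

Put $\eta=1/(2Nk)$. Apply Lemma 1 to $p_1,\dots,p_{k-1}$, with a tolerance $\delta$, to get $f_1,\dots,f_{k-1}\in C(X)$. Set $f_k=1-\sum_{j<k}f_j$. Then $\|f_j-p_j(\mu)\|_\mu<k\delta$ for all $j$ and all $\mu\in K$. If $\delta$ is small enough, Chebyshev's inequality shows that the sets
$$X_\mu=\{x\in X:|f_j(x)-p_j(\mu)|<\eta\text{ for all }j\}$$
satisfy $\mu(X\setminus X_\mu)<\varepsilon$ for all $\mu\in K$.

**Step 3: the set.** Give the $i$-th ball the threshold $t_i=(2i-1)\eta$. The thresholds lie in $[\eta,1/k)$ and are spaced $2\eta$ apart. Define
$$U=\bigcup_{i=1}^N\bigcup_{j=1}^k U_{ij},\qquad U_{ij}=B(x_i,s_jr_i)\cap\{f_j>t_i\}.$$
This set is open, and $\overline U\subseteq\bigcup_iD_i\subseteq O$. If $x\in F$, then $f_j(x)\ge1/k$ for some $j$ and $x\in B(x_i,r_i)$ for some $i$, so $x\in U_{ij}$. Thus $F\subseteq U$.

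**Step 4: its boundary.** Fix $\mu\in K$. For each $j$, the set
$$I_j=\{i:|t_i-p_j(\mu)|<\eta\}$$
has at most one element, by the spacing of the thresholds.

Let $x\in\partial U\cap X_\mu$. Then $x\in\overline{U_{ij}}\setminus U_{ij}$ for some $i$ and $j$. Hence
$$d(x,x_i)\le s_jr_i\qquad\text{and}\qquad f_j(x)\ge t_i,$$
and at least one of these is an equality. Since $p_j(\mu)>f_j(x)-\eta\ge t_i-\eta\ge0$, we have $j\in J_\mu$. If $d(x,x_i)=s_jr_i$, then $x\in S(s_j)$. If $f_j(x)=t_i$, then $i\in I_j$ and $x\in D_i$. Therefore
$$\partial U\ \subseteq\ (X\setminus X_\mu)\ \cup\ \bigcup_{j\in J_\mu}\Big(S(s_j)\cup\bigcup_{i\in I_j}D_i\Big).$$
For $j\in J_\mu$ we have $\mu\in W(s_j)$, that is, $\mu(S(s_j))<\varepsilon$. So the right side is a union of at most $1+2(m+1)$ sets, each of $\mu$-measure less than $\varepsilon$. ∎

**Proof of Theorem A.** If $X$ is finite or $M_G(X)$ is empty, there is nothing to prove. Otherwise $E$ is nonempty and minimality rules out finite orbits, so Lemma 2 applies with $K=E$.

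Let $O_0$ be an open neighbourhood of a point $x$, and put $F_0=\{x\}$. Suppose that $F_{n-1}\subseteq O_{n-1}$ have been defined, with $F_{n-1}$ closed and $O_{n-1}$ open. Lemma 2 gives an open set $U_n$ with
$$F_{n-1}\subseteq U_n\subseteq F_n:=\overline{U_n}\subseteq O_{n-1}$$
and $\mu(\partial U_n)<1/n$ for all $\mu\in K$. As $\rho\downarrow0$, the closed sets $\{y:d(y,F_n)\le\rho\}\setminus U_n$ decrease to $\partial U_n$. So by $(*)$ there is an open set $O_n$ with $F_n\subseteq O_n\subseteq O_{n-1}$ and
$$\mu(\overline{O_n}\setminus U_n)<1/n\qquad\text{for all }\mu\in K.$$

Put $U=\bigcup_{n\ge1}U_n$. The $U_n$ increase and the $O_n$ decrease, so $x\in U_n\subseteq U\subseteq O_n\subseteq O_0$ for all $n\ge 1$. It follows that $\partial U\subseteq\overline{O_n}\setminus U_n$ for all $n\ge1$. Thus $\partial U$ is null for every ergodic measure. By the ergodic decomposition, it is null for every invariant probability measure. ∎

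## 3. Proof of Theorem B

A metrizable space has *property C* [6, 1] if, for every sequence of open covers $\mathcal W_1,\mathcal W_2,\dots$, there are families $\mathcal V_1,\mathcal V_2,\dots$ of open sets such that:

- the members of each $\mathcal V_l$ are pairwise disjoint;
- each member of $\mathcal V_l$ lies in a member of $\mathcal W_l$;
- $\bigcup_l\mathcal V_l$ covers the space.

Every compact metrizable space that is a countable union of finite-dimensional subspaces has property C; see [1] or [4, §6.3]. This gives the second sentence of Theorem B.

We first show that **Lemma 2 holds, with the bound $3\varepsilon$, if the hypothesis $\dim K\le m$ is replaced by property C.**

For each $l\ge1$, carry out Step 1 with $2^{-l}\varepsilon$ in place of $\varepsilon$. This gives balls $B(x_i^l,r_i^l)$, $1\le i\le N_l$, that cover $F$. It also gives the associated sets $D_i^l$ and $S^l(s)$, and an open cover $\mathcal W_l=\{W^l(s):s\in[1,2]\}$ of $K$.

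Take families $\mathcal V_l$ as in property C. By compactness, $K$ is covered by finitely many distinct sets $V_1,\dots,V_k$, where $V_j\in\mathcal V_{l(j)}$ and $V_j\subseteq W^{l(j)}(s_j)$ for some $l(j)$ and $s_j$. Let $p_1,\dots,p_k$ be a partition of unity with $p_j$ vanishing outside $V_j$. Since each $\mathcal V_l$ is disjoint, the map $j\mapsto l(j)$ is injective on each set $J_\mu=\{j:p_j(\mu)>0\}$.

Put $N=\max_jN_{l(j)}$, and define $\eta$, $f_j$, $X_\mu$ and $t_i$ as in Steps 2 and 3. Let
$$U=\bigcup_{j=1}^k\ \bigcup_{i=1}^{N_{l(j)}}B\big(x_i^{l(j)},\,s_jr_i^{l(j)}\big)\cap\{f_j>t_i\}.$$
As in Step 3, choosing first $j$ and then $i$, we get $F\subseteq U\subseteq\overline U\subseteq O$. By the argument of Step 4, the set $\partial U\cap X_\mu$ is covered by taking, for each $j\in J_\mu$, the set $S^{l(j)}(s_j)$ and at most one ball $D_i^{l(j)}$. Hence
$$\mu(\partial U)<\varepsilon+\sum_{j\in J_\mu}2\cdot2^{-l(j)}\varepsilon<3\varepsilon\qquad\text{for all }\mu\in K,$$
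as claimed.

To finish, we may assume that $E\neq\emptyset$. Write $E=\bigcup_{n\ge1}K_n$, where the $K_n$ are nonempty compact sets with property C and each set in the list is repeated infinitely often. Run the recursion in the proof of Theorem A, using $K=K_n$ at stage $n$. The resulting open set $U$ satisfies $x\in U\subseteq O_0$, and $\mu(\partial U)<1/n$ whenever $\mu\in K_n$. Every ergodic measure lies in $K_n$ for infinitely many $n$. So $\partial U$ is null for all ergodic measures, and hence for all invariant probability measures. ∎

## References

1. D. F. Addis and J. H. Gresham, *A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem*, Fund. Math. 101 (1978), 195–205.
2. J. Cuntz and G. K. Pedersen, *Equivalence and traces on C\*-algebras*, J. Funct. Anal. 33 (1979), 135–164.
3. G. A. Elliott and Z. Niu, *On the small boundary property, $\mathcal Z$-absorption, and Bauer simplexes*, arXiv:2406.09748.
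4. R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.
5. V. Gutev and V. Valov, *Open maps having the Bula property*, arXiv:0801.1904.
6. W. E. Haver, *A covering property for metric spaces*, in: Topology Conference, Lecture Notes in Math. 375, Springer, 1974, 108–113.
7. D. Kerr, G. Kopsacheilis and S. Petrakos, *Bauer simplices and the small boundary property*, arXiv:2404.04634.
8. D. Kerr and G. Szabó, *Almost finiteness and the small boundary property*, Comm. Math. Phys. 374 (2020), 1–31; arXiv:1807.04326.
9. H. Lin, *Tracial approximation and $\mathcal Z$-stability*, arXiv:2205.04013.
10. X. Ma, *Invariant ergodic measures and the classification of crossed product C\*-algebras*, J. Funct. Anal. 276 (2019), 1276–1293; arXiv:1711.00886.
11. T. Meyerovitch, *A new notion of dimension for dynamical systems and shift embeddability*, arXiv:2601.13161.
12. P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965), 619–622.
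13. N. Ozawa, *Dixmier approximation and symmetric amenability for C\*-algebras*, J. Math. Sci. Univ. Tokyo 20 (2013), 349–374.
14. A. S. Toms, S. White and W. Winter, *$\mathcal Z$-stability and finite-dimensional tracial boundaries*, Int. Math. Res. Not. IMRN (2015), 2702–2727; arXiv:1209.3292.
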